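\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ffi}{\varphi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
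\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\yy}{\mathbf y}
\newcommand{\kk}{\Bbbk}

\begin{document}
\title[Minimal resolutions for multiple sections]{Minimal free resolutions for multiple sections of Buchsbaum-Rim sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the top-dimensional part of the degeneracy locus of a multiple section of a Buchsbaum-Rim sheaf. Migliore, Nagel and Peterson found the modules in a free resolution of $X$. We give closed formulas for the maps, valid over every Noetherian ring, and a necessary and sufficient condition for the resulting complex to be acyclic.

We then determine the minimal resolution in all cases. The complex itself is minimal exactly when none of the sections is a minimal generator of the Buchsbaum-Rim module. The expectation of Migliore, Nagel and Peterson that the number of equations of $X$ detects minimality is true in codimensions two and three and false in every higher codimension.

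As applications we compute the exact Cohen-Macaulay type and show that the coordinate ring of $X$, although rarely Cohen-Macaulay, always has an explicitly resolved maximal Cohen-Macaulay module, which is self-dual in odd codimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If a morphism of split bundles on projective space drops rank in the expected codimension, then the Eagon-Northcott complex displays the equations of the degeneracy locus and all their syzygies. For more general sheaves this information is usually lost, because intermediate cohomology interferes when one takes global sections. Buchsbaum-Rim sheaves are a class for which the interference can be controlled. The aim of this paper is to describe the syzygies of their degeneracy loci as explicitly as in the split case. We work in the following algebraic setting.

\begin{definition}\label{setting}
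Let $R$ be a commutative Noetherian ring and let
$$
P \stackrel{\psi}{\longrightarrow} F \stackrel{\ffi}{\longrightarrow} G
$$
be a complex of free modules of positive ranks $t,f,g$. Put $B=\ker\ffi$, $r=f-g$ and $s=r-t$, and assume $s\ge1$. Let $I(\ffi)$ and $I(\psi)$ be the ideals of maximal minors. We call $\psi$ a {\it regular multiple section} of the Buchsbaum-Rim module $B$ if
$$
\grade I(\ffi)=r+1 \quad\text{and}\quad \grade I(\psi)=s+1 .
$$
In this case we put $J=I(\psi):I(\ffi)^\infty$.
\end{definition}

Migliore, Nagel and Peterson \cite{MNP}, extending \cite{MP}, studied this situation for a graded Gorenstein algebra $R$ over an infinite field. There $J$ is the ideal of the top-dimensional part $X$ of the degeneracy locus. They decided when $X$ is arithmetically Cohen-Macaulay, bounded its type, and showed that it is arithmetically Gorenstein if $t=1$ and $r$ is odd (\cite{MNP}, Theorem 4.7). They also found the modules in a free resolution of $J$ (\cite{MNP}, Theorem 5.8). They did not obtain the maps, and their resolution need not be minimal. They expected it to be minimal whenever it predicts the right number of generators of $J$ (\cite{MNP}, Remark 5.10(iii)).

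Explicit maps have been constructed for two families. Kustin \cite{K98} treated $t=1$ and even $r$, over rings in which $(r-2)!$ is a unit. Kustin, Polini and Ulrich \cite{KPU} treated $g=1$ over any Noetherian ring, by complexes that need not be minimal. The case $g=t=1$ is that of the ideals of Huneke and Ulrich \cite{HU}; see \cite{K86}. For arbitrary $g$, the homology computations of \cite{MNP} were extended to Noetherian rings by Bruns and Vetter \cite{BV2} and by Ichim and Vetter \cite{IV}.

Sections three and four construct the resolution for all $g$, $t$ and $r$. Let $\iota:\wedge^{g+1}F\to F$ be the map in the Buchsbaum-Rim complex of $\ffi$. Every regular multiple section factors as $\psi=\iota\circ\omega$ for some $\omega:P\to\wedge^{g+1}F$. From $\ffi$ and $\omega$ we build forms $\Theta_1,\Theta_2,\dots$, whose coefficients for $g=1$ are the Pfaffians of $\omega$. They supply the maps that are not of Koszul type, as well as the generators of $J$ that are not minors. We write $S_j$ and $D_a$ for symmetric and divided powers.

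\begin{theorem}\label{introA}
Let $\ffi:F\to G$ and $\omega:P\to\wedge^{g+1}F$ be arbitrary maps, let $\psi=\iota\circ\omega$, and let $m$ be an integer with $s\le 2m\le s+2$. Put
\begin{align*}
A_i&=\bigoplus_{\substack{0\le a<m,\ j\ge0\\ a+j+1=i}} D_a(P)\otimes\wedge^{g+s-a+j}F\otimes S_j(G)^*,\\
C_i&=\bigoplus_{\substack{a\ge m,\ j\ge 0\\ a-j+1=i}} D_a(P)\otimes\wedge^{s-a-j}F\otimes S_j(G).
\end{align*}
Formulas \eqref{theta}--\eqref{d1} define a complex $\FF^m$ of length $\ell=\max\{s+1,t+2m-1\}$ with $\FF^m_0=R$ and $\FF^m_i=A_i\oplus C_i$ for $i\geq 1$. Write $H_0(\FF^m)=R/\fa$.
\begin{itemize}
\item[(a)] $\FF^m$ is acyclic if and only if $\grade\fa\ge s+1$ and, in case $\ell>s+1$, also $\grade I(\ffi)\ge\ell$.
\item[(b)] If $\psi$ is a regular multiple section, then $\FF^{\lceil s/2\rceil}$ resolves $R/J$ and $\FF^{\lfloor s/2\rfloor+1}$ resolves $R/I(\psi)$.
\end{itemize}
\end{theorem}

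The modules of $\FF^{\lceil s/2\rceil}$ are those found in \cite{MNP}. In section five we determine all cancellation among them. Let $R$ be local or graded, with maximal ideal $\fm$ and residue field $\kk$, and denote reduction modulo $\fm$ by a bar. We may assume $\bar\ffi=0$. Then $\bar\omega$ is just the map $P\otimes\kk\to B\otimes\kk$ induced by $\psi$.

\begin{theorem}\label{introB}
Let $\psi$ be a regular multiple section.
\begin{itemize}
\item[(a)] $\FF^m$ is minimal if and only if $\psi(P)\subset\fm B$.
\item[(b)] If $g\ge2$, then cancellation occurs only between $\FF^m_{m+1}$ and $\FF^m_m$. The summands that cancel correspond to the image of multiplication by $\bar\omega$,
$$
D_m(\bar P)\otimes\wedge^{s-m}\bar F\longrightarrow D_{m-1}(\bar P)\otimes\wedge^{s-m+g+1}\bar F .
$$
\item[(c)] If $g=1$, then the summands that cancel correspond to the images of the matrices of Pfaffians \eqref{g1}.
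\item[(d)] The expectation in \cite{MNP}, Remark 5.10(iii), is correct if $s\le2$. For all $s\ge3$, $g\ge1$ and $t\ge1$ it fails on a projective space over any field.
\end{itemize}
\end{theorem}

Thus the graded Betti numbers of $X$ depend only on the twists in $P,F,G$ and on $\bar\omega$, and they are found by linear algebra over $\kk$.

The last section contains two applications. We replace the bounds of \cite{MNP} for the Cohen-Macaulay type by an exact formula, which yields the complete list of Gorenstein cases. We also show that the Gorenstein theorem for one section has a counterpart for any number of sections: there is always a perfect module with support $V(J)$ that is annihilated by $J$, and it is self-dual if $s$ is even.

\section{Preliminaries}

Throughout, $R$ is a commutative Noetherian ring, and the unit ideal has infinite grade. The modules $P,F,G$ and the integers $r,s$ are as in Definition \ref{setting}. We fix bases $p_1,\dots,p_t$ of $P$, $e_1,\dots,e_f$ of $F$ and $y_1,\dots,y_g$ of $G$.

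If $N$ is a finitely generated module of finite projective dimension and $N_\fp\neq0$, then the Auslander-Buchsbaum formula gives $\pd N_\fp\le\depth R_\fp$, with equality if $\fp$ is associated to $N$. We use this freely, together with the following standard form of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{lemma}\label{acyc}
A complex $0\to F_\ell\to\dots\to F_0$ of finitely generated free modules is acyclic if it is acyclic at every prime $\fp$ with $\depth R_\fp<\ell$.
\end{lemma}

\medskip
\noindent{\it Koszul complexes}
\medskip

Products in $\wedge F$ are written by juxtaposition, and $|x|$ is the exterior degree of $x$. Write $\ffi(v)=\sum\ffi_j(v)y_j$, and let $\iota_j$ be the antiderivation of $\wedge F$ that extends $\ffi_j$. These operators anticommute and have square zero. Put
$$
\iota=\iota_1\cdots\iota_g,\qquad \yy=y_1\cdots y_g,\qquad \partial=y_1\iota_1+\dots+y_g\iota_g .
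$$
Let $K=(\wedge F)[y_1,\dots,y_g]$. Let $L$ be the quotient of $(\wedge F)[y_1^{\pm1},\dots,y_g^{\pm1}]$ by the span of the terms in which some $y_j$ has a non-negative exponent. Then $L$ is a $K$-module, $\partial$ is a differential on $K$ and on $L$, and
$$
\partial(xu)=(\partial x)u+(-1)^{|x|}x\,\partial u
$$
for $x\in K$ and $u$ in $K$ or $L$. We identify $S_j(G)^*$ with the span of the monomials $(\yy y_{i_1}\cdots y_{i_j})^{-1}$. For $w\ge0$ there are subcomplexes
$$
K_w=\bigoplus_{j\ge0}\wedge^{w-j}F\otimes S_j(G),\qquad
L_w=\bigoplus_{j\ge0}\wedge^{g+w+j}F\otimes S_j(G)^* .
$$

\begin{lemma}\label{split}
Let $R$ be local and $\ffi$ surjective. Then $K_w$ and $L_w$ have homology only at $j=0$. For $K_w$ it is $\wedge^wB$. For $L_w$ it is identified with $\wedge^wB$ by $u\yy^{-1}\mapsto\iota(u)$.
\end{lemma}

\begin{proof}
Write $F=B\oplus Rv_1\oplus\dots\oplus Rv_g$ with $\ffi(v_j)=y_j$. Then $K$ is the tensor product of $\wedge B$ and the complexes $R[y_j]v_j\to R[y_j]$, each with homology $R\cdot1$. Likewise $L$ is the tensor product of $\wedge B$ and the complexes $y_j^{-1}R[y_j^{-1}]v_j\to y_j^{-1}R[y_j^{-1}]$, each with homology $R\cdot v_jy_j^{-1}$. All these complexes split, and the claims follow.
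\end{proof}

Now let $\psi:P\to F$ satisfy $\ffi\psi=0$. Put
$$
\psi_l=\psi(p_l),\qquad \Psi=\psi_1\cdots\psi_t,\qquad \Psi'=\psi_2\cdots\psi_t .
$$
Let $z_1,\dots,z_t$ be the dual basis of $P^*$. The ring $R[z]=S(P^*)$ acts on $D(P)$, where $z_l$ is the derivation that lowers the divided power of $p_l$ by one. We identify $\psi$ with $\sum z_l\psi_l$ and let it act on $D(P)\otimes K$ and $D(P)\otimes L$ by left multiplication. Since $\psi^2=0$ and $\partial\psi_l=0$, the operator
$$
\delta=\partial+\psi
$$
is a differential on both modules. These are parts of the Koszul bicomplexes of \cite{BV2} and \cite{IV}. We will use the subcomplexes
$$
T_w=\bigoplus_{a=0}^w D_a(P)\otimes K_{w-a}.
$$
For $x\in D(P)\otimes K$ and $u\in L[z]$, the product $xu\in D(P)\otimes L$ is formed by letting $R[z]$ act on $D(P)$ and $K$ on $L$. Finally, $\res:D(P)\otimes L\to R$ denotes the coefficient of $1\otimes e_1\cdots e_f\,\yy^{-1}$. As $\wedge^{f+1}F=0$, we have $\res\circ\,\partial=0$.

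\bigskip
\noindent{\it Eagon-Northcott and Buchsbaum-Rim complexes}
\medskip

Suppose for the moment that $R$ is local and $\ffi$ is surjective, so that $B$ is free of rank $r$. Then $T_w$ has the subcomplex
$$
E_w:\quad 0\to D_w(P)\stackrel{\psi}{\longrightarrow}D_{w-1}(P)\otimes B\stackrel{\psi}{\longrightarrow}\dots\stackrel{\psi}{\longrightarrow}\wedge^wB .
$$
For $0\le q\le s$, splice $E_{s-q}$ to $E_q^*$ by the pairing $\wedge^{s-q}B\otimes\wedge^qB\to\wedge^rB\cong R$, $u\otimes v\mapsto uv\Psi$. The result is the generalized Eagon-Northcott complex $\cD_q(\psi^*)$, which has length $s+1$. Its zeroth homology is $R/I(\psi)$ if $q=0$ and $S_q(\coker\psi^*)$ if $q>0$. We need two classical facts (\cite{BV}, Section 2.C; \cite{E}, Theorem A2.10).

\begin{proposition}\label{EN}
\begin{itemize}
\item[(a)] Let $R$ be local and $\ffi$ surjective. If $\grade I(\psi)\ge s+1$, then $\cD_q(\psi^*)$ is acyclic for $0\le q\le s$.
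\item[(b)] Let $R$ be arbitrary. If $\grade I(\ffi)\ge r+1$, then $\iota:\wedge^{g+1}F\to B$ is surjective with kernel $\sum_j\iota_j(\wedge^{g+2}F)$.
\end{itemize}
\end{proposition}

Let $\psi$ be a regular multiple section. By (a), an associated prime of $I(\psi)$ that does not contain $I(\ffi)$ has grade $s+1$. The other associated primes have grade at least $r+1$. Hence $J$ is the intersection of the primary components of $I(\psi)$ of grade $s+1$. Moreover, $F^*\to B^*$ is surjective because $\Ext^2_R(\coker\ffi,R)=0$. So in the setting of \cite{MNP} our $I(\psi)$ and $J$ are the ideals called $I(\psi)$ and $J(\psi)$ there.

\section{Generalized Pfaffians}

From now on we fix arbitrary maps $\ffi:F\to G$ and $\omega:P\to\wedge^{g+1}F$ and put $\psi=\iota\circ\omega$. Then $\ffi\psi=0$. By Proposition \ref{EN}(b) every regular multiple section has this form. The idea of starting from $\omega$ is taken from \cite{K98} and \cite{KPU}. We identify $\omega$ with $\sum z_l\,\omega(p_l)$.

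The goal of this section is to solve the equations $\partial\Theta_k=\psi\Theta_{k-1}$ in $L[z]$, beginning with $\Theta_1=\omega\yy^{-1}$, without dividing by any integer.

For $v\in\wedge^{g+1}F$ and $1\le i\le j\le g$ put
$$
v^{i,j}=(-1)^{i-1}\iota_1\cdots\iota_{i-1}\,\iota_{j+1}\cdots\iota_g(v)\in\wedge^{j-i+2}F .
$$
Then $\iota_nv^{i,j}=0$ unless $i\le n\le j$. Furthermore $\iota_iv^{i,i}=\iota(v)$, and
\begin{equation}\label{faces}
\iota_jv^{i,j}=(-1)^{i-1}v^{i,j-1},\qquad \iota_iv^{i,j}=(-1)^{i}v^{i+1,j}\qquad(i<j).
\end{equation}
For $v_1,\dots,v_k\in\wedge^{g+1}F$ we define
$$
\langle v_1,\dots,v_k\rangle=\sum_{1=j_0\le j_1\le\dots\le j_k=g}
\frac{v_1^{j_0,j_1}\,v_2^{j_1,j_2}\cdots v_k^{j_{k-1},j_k}}{\yy\;y_{j_1}\cdots y_{j_{k-1}}}\ \in L_k .
$$
This bracket is modelled on the Alexander-Whitney product in the \v Cech complex on $y_1,\dots,y_g$. Note that $\langle v\rangle=v\yy^{-1}$ and $\partial\langle v\rangle=0$.

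\begin{lemma}\label{bracket}
For $k\ge2$ we have
$$
\partial\langle v_1,\dots,v_k\rangle=\sum_{l=1}^k\iota(v_l)\,\langle v_1,\dots,\widehat{v_l},\dots,v_k\rangle .
$$
\end{lemma}

\begin{proof}
Apply the Leibniz rule to the summand with indices $j_0,\dots,j_k$. Its first $l-1$ factors have total exterior degree $j_{l-1}-1+2(l-1)$, so $y_n\iota_n$ reaches the $l$-th factor with the sign $(-1)^{j_{l-1}-1}$. Multiplication by $y_n$ gives zero in $L$ unless $n\in\{j_1,\dots,j_{k-1}\}$, and $\iota_n$ kills the $l$-th factor unless $j_{l-1}\le n\le j_l$. So only $n=j_{l-1}$ and $n=j_l$ can contribute. By \eqref{faces}, and with the Leibniz sign included, three kinds of terms remain.
\begin{itemize}
\item[(1)] For $l<k$ and $j_{l-1}<j_l$, the $l$-th factor becomes $v_l^{j_{l-1},j_l-1}$ and $y_{j_l}$ is removed from the denominator.
\item[(2)] For $l>1$ and $j_{l-1}<j_l$, the $l$-th factor becomes $-v_l^{j_{l-1}+1,j_l}$ and $y_{j_{l-1}}$ is removed.
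\item[(3)] For $j_{l-1}=j_l$, the $l$-th factor becomes $(-1)^{j_{l-1}-1}\iota(v_l)$ and $y_{j_l}$ is removed.
\end{itemize}
Fix $1\le l<k$ and all indices except $j_l$, and let $j_{l-1}\le n<j_{l+1}$. Compare the term (1) for the $l$-th factor and $j_l=n+1$ with the term (2) for the $(l+1)$-st factor and $j_l=n$. Both contain $v_l^{j_{l-1},n}v_{l+1}^{n+1,j_{l+1}}$, and they differ only in sign. In this way all terms (1) and (2) cancel.

In a term (3), moving $\iota(v_l)$ to the front removes the sign. Dropping the repeated index then produces each summand of $\langle v_1,\dots,\widehat{v_l},\dots,v_k\rangle$ exactly once.
\end{proof}

\begin{definition}
Choose a total order on the $(g+1)$-subsets $\sigma$ of $\{1,\dots,f\}$, and let $e_\sigma$ be the corresponding basis elements of $\wedge^{g+1}F$. Write $\omega=\sum\omega_\sigma e_\sigma$ with linear forms $\omega_\sigma=\sum_l\omega_{\sigma,l}z_l$. Put $\Theta_0=0$ and, for $k\ge1$,
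$$
\Theta_k=\sum_{\sigma_1<\dots<\sigma_k}\omega_{\sigma_1}\cdots\omega_{\sigma_k}\langle e_{\sigma_1},\dots,e_{\sigma_k}\rangle
\ \in S_k(P^*)\otimes\wedge^{g+2k-1}F\otimes S_{k-1}(G)^* .
$$
\end{definition}

\begin{remark}\label{degrees}
The coefficients of $\Theta_k$ are integer polynomials, homogeneous of degree $k$ in the entries of $\omega$. Counting the operators $\iota_j$ shows that they are homogeneous of degree $(k-1)(g-1)$ in the entries of $\ffi$. We have $\Theta_1=\omega\yy^{-1}$. If $g=1$, then $\Theta_k=\omega^{(k)}y_1^{-k}$. Here $\omega^{(k)}$ is the divided power of the $2$-form $\omega$, whose coefficients are the Pfaffians of size $2k$.
\end{remark}

\begin{proposition}\label{key}
For $k\ge1$ we have $\partial\Theta_k=\psi\Theta_{k-1}$. Consequently, for $x$ in $K[z]$ or in $D(P)\otimes K$,
\begin{equation}\label{leib}
\partial(x\Theta_k)=(\partial x)\Theta_k+\psi x\Theta_{k-1}.
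\end{equation}
\end{proposition}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. The product $\iota(e_\sigma)e_\sigma$ lies in the $(g+2)$-nd exterior power of a free module of rank $g+1$, hence vanishes. Every $\iota_n$ kills $\iota(e_\sigma)$, so applying these operators gives $\iota(e_\sigma)e_\sigma^{i,j}=0$ for all $i\le j$. Therefore $\iota(e_\sigma)$ annihilates each bracket in which $e_\sigma$ occurs. Since $\psi=\sum\omega_\sigma\iota(e_\sigma)$, it follows that
$$
\psi\Theta_{k-1}=\sum_{\sigma_1<\dots<\sigma_k}\omega_{\sigma_1}\cdots\omega_{\sigma_k}
\sum_{l=1}^k\iota(e_{\sigma_l})\langle e_{\sigma_1},\dots,\widehat{e_{\sigma_l}},\dots,e_{\sigma_k}\rangle .
$$
By Lemma \ref{bracket} this is $\partial\Theta_k$. The Leibniz rule now gives \eqref{leib}.
\end{proof}

The parity of $s$ enters through the next lemma.

\begin{lemma}\label{Phi}
\begin{itemize}
\item[(a)] If $s=2m-1$, then $\Psi\Theta_m=0$.
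\item[(b)] If $s=2m$, then $\Psi'\Theta_{m+1}=z_1\Phi$ for a unique $\Phi\in S_m(P^*)\otimes\wedge^fF\otimes S_m(G)^*$, and $\partial\Phi=\Psi\Theta_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\psi\Psi'=z_1\Psi$, formula \eqref{leib} gives
$$
\partial(\Psi'\Theta_{m+1})=z_1\Psi\Theta_m .
$$
The exterior degree of $\Psi'\Theta_{m+1}$ is $t+g+2m$. In case (a) this is $f+1$, so the element is zero and (a) follows.

In case (b) the degree is $f$, and only the divisibility by $z_1$ needs proof. It is clear if $t=1$. If $t\ge2$, then $\psi_3\cdots\psi_t\Theta_{m+2}$ has exterior degree $f+1$ and so vanishes. Applying $\partial$ we obtain
$$
z_1\psi_1\psi_3\cdots\psi_t\Theta_{m+1}+z_2\Psi'\Theta_{m+1}=0 .
$$
As $L[z]$ is free over $R[z]$, the claim follows.
\end{proof}

\section{The resolutions and their maps}

Fix an integer $m$ with $s\le2m\le s+2$. Then $1\le m\le s$. Put
$$
A=\bigoplus_{a=0}^{m-1}D_a(P)\otimes L_{s-a},\qquad C=\bigoplus_{a=m}^{s}D_a(P)\otimes K_{s-a}.
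$$
With the differential $\delta$, we regard $A$ as a subcomplex of $D(P)\otimes L$ and $C$ as a quotient complex of $T_s$. We decompose $A=\bigoplus A_i$ and $C=\bigoplus C_i$ as in Theorem \ref{introA}. Then $\delta$ lowers $i$ by one. The complex $A$ occupies the degrees $1,\dots,t+2m-1$, and $C$ occupies the degrees $2m-s+1,\dots,s+1$.

For $k\ge1$ let $c(a,k)$ be the coefficient of $\xi^{a-m}$ in $(\xi-1)^{k-1}$. It is zero unless $a-k<m\le a$, and then it equals $(-1)^{k-1-a+m}\binom{k-1}{a-m}$. Hence
\begin{equation}\label{theta}
\theta(x)=\sum_{k\ge1}c(a,k)\,x\Theta_k,\qquad x\in D_a(P)\otimes K_{s-a},
\end{equation}
is a map on $T_s$ that factors through $C$ and takes its values in $A$. Its $k$-th term sends the summand of $C$ with indices $(a,j)$ to the summand of $A$ with indices $(a-k,k-1-j)$. So $\theta$ consists of maps $\theta_i:C_i\to A_{i-1}$.

\begin{definition}
Let $\FF=\FF^m$ have the terms $\FF_0=R$ and $\FF_i=A_i\oplus C_i$ for $i\ge1$, and the maps
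\begin{align}
d_i(\alpha,x)&=(\delta\alpha+\theta x,\,-\delta x)\qquad(i\ge2),\label{di}\\
d_1(\alpha,x)&=\res(\Psi\alpha)+(-1)^{m+t-1}\res(x\Phi).\label{d1}
\end{align}
The last term is present only if $2m=s$, in which case $C_1=D_m(P)\otimes S_m(G)$. Otherwise $C_1=0$. We denote the image of $d_1$ by $\fa$ and the length of $\FF$ by $\ell=\max\{s+1,t+2m-1\}$.
\end{definition}

Since $A_1=\wedge^{f-t}F$, the ideal $\fa$ equals $I(\psi)$ if $2m>s$. If $2m=s$, it is generated by $I(\psi)$ and the coefficients of $\psi_2\cdots\psi_t\Theta_{m+1}$. Note that $\ell\le r+1$, and that $\ell\le r$ if $m=\lceil s/2\rceil$. The construction commutes with every change of rings.

\begin{proposition}
$\FF$ is a complex.
\end{proposition}

\begin{proof}
Let $x\in D_a(P)\otimes K_{s-a}$. By \eqref{leib}, the component of $\delta\theta x-\theta\delta x$ in $D_{a-k}(P)\otimes L$ is zero for $k=1$, and for $k\ge2$ it is
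$$
\big(c(a,k)+c(a,k-1)-c(a-1,k-1)\big)\,\psi x\Theta_{k-1}.
$$
This vanishes because $(\xi-1)^{k-1}+(\xi-1)^{k-2}=\xi(\xi-1)^{k-2}$. So $\theta$ commutes with $\delta$, and it remains to check $d_1d_2=0$.

For $\alpha\in A_2$ we have $\res(\Psi\delta\alpha)=\pm\res\partial(\Psi\alpha)=0$, since $\Psi\psi=0$. If $2m=s+2$, then $C_2=0$. Otherwise
\begin{equation}\label{C2}
C_2=D_m(P)\otimes\wedge^{s-2m+1}F\otimes S_{m-1}(G),\qquad\theta_2(x)=(-1)^{m-1}x\Theta_m .
\end{equation}
If $2m=s+1$, then $\res(\Psi\theta x)=0$ by Lemma \ref{Phi}(a). Let $2m=s$. Then $x\in C_2$ has exterior degree one, and Lemma \ref{Phi}(b) gives
$$
0=\res\partial(x\Phi)=\res((\partial x)\Phi)-\res(x\Psi\Theta_m).
$$
As $\delta x=\partial x$ in $C$, we conclude that
$$
d_1d_2(0,x)=(-1)^{m+t-1}\big(\res(x\Psi\Theta_m)-\res((\partial x)\Phi)\big)=0 .
$$
This completes the proof.
\end{proof}

\begin{lemma}\label{local}
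Let $R$ be local and $\ffi$ surjective. Then $\FF$ has the same homology as $\cD_0(\psi^*)$. In particular $\fa=I(\psi)$, and $\FF$ is acyclic if $\grade I(\psi)\ge s+1$.
\end{lemma}

\begin{proof}
Filter $\FF$ by the index $a$, assigning $a=-1$ to $\FF_0$. The differential does not raise $a$, and the part that preserves $a$ is $\pm\partial$. By Lemma \ref{split}, the $a$-th graded piece has homology only in degree $a+1$, and for $a\ge0$ this homology is $D_a(P)\otimes\wedge^{s-a}B$. So the first page of the spectral sequence is a single complex
$$
0\to D_s(P)\to D_{s-1}(P)\otimes B\to\dots\to\wedge^sB\to R ,
$$
which has the same homology as $\FF$.

Its maps are induced by the parts of the differential that lower $a$ by exactly one. These are $-\psi$ inside $C$, the map $x\mapsto x\omega\yy^{-1}$ from $a=m$ to $a=m-1$, the map $\psi$ inside $A$, and finally $\alpha\mapsto\res(\Psi\alpha)$. Now $\iota(xu)=(-1)^{g|x|}x\,\iota(u)$ for $x\in\wedge B$. Moreover $\iota(\omega)=\psi$, and $\iota$ maps $\wedge^fF$ isomorphically onto $\wedge^rB$. Hence, up to sign, the last map is multiplication by $\Psi$ and all the others are multiplication by $\psi$. Thus the complex is $\cD_0(\psi^*)$. The remaining claims follow by comparing $H_0$ and from Proposition \ref{EN}(a).
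\end{proof}

\begin{lemma}\label{generic}
Suppose that $\ffi$ is defined over a Noetherian ring $R'$ and that $R$ is the polynomial ring over $R'$ in the coefficients $\omega_{\sigma,l}$. If $\grade I(\ffi)\ge s+1$, then $\grade I(\psi)\ge s+1$.
\end{lemma}

\begin{proof}
Primes containing $I(\ffi)$ have depth at least $s+1$. So we may invert a maximal minor $\Delta$ of $\ffi$, say the one on the first $g$ columns. Then $B$ is a direct summand of $F$, and the last $r$ coordinates identify it with $R^r$. For $i>g$, the $i$-th coordinate of $\psi_l$ is $\pm\Delta\,\omega_{\{1,\dots,g,i\},l}$ plus an $R'$-linear combination of variables $\omega_{\sigma,l}$ with $\sigma\not\supset\{1,\dots,g\}$. After a change of variables, $P\to B$ is therefore an $r\times t$ matrix of indeterminates. Its ideal of maximal minors has grade $r-t+1$ (\cite{BV}, Theorem 2.5).
\end{proof}

We can now prove Theorem \ref{introA}.

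\begin{theorem}\label{resolution}
\begin{itemize}
\item[(a)] $\FF$ is acyclic if and only if $\grade\fa\ge s+1$ and, in case $\ell>s+1$, also $\grade I(\ffi)\ge\ell$.
\item[(b)] Let $\psi$ be a regular multiple section. Then $\FF$ is acyclic. We have $\fa=J$ if $m=\lceil s/2\rceil$, and $\fa=I(\psi)$ if $m=\lfloor s/2\rfloor+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemmas \ref{acyc} and \ref{local} show that
\begin{equation}\label{suff}
\FF\text{ is acyclic if }\grade\fa\ge s+1\text{ and }\grade I(\ffi)\ge\ell .
\end{equation}
Let $\tilde R$ be the polynomial ring over $\ZZ$ in the entries of generic maps $\tilde\ffi$ and $\tilde\omega$, with associated complex $\tilde\FF$ and ideal $\tilde\fa$. Then $\grade I(\tilde\ffi)=r+1\ge\ell$, and $\grade\tilde\fa\ge s+1$ by Lemma \ref{generic}. So $\tilde\FF$ resolves $\tilde R/\tilde\fa$. Moreover $\FF=\tilde\FF\otimes_{\tilde R}R$ and $\fa=\tilde\fa R$. For a prime $\fp$ of $R$ let $\tilde\fp$ be its preimage in $\tilde R$.

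(a) For sufficiency, \eqref{suff} leaves only the case $\ell=s+1$. If $\depth R_\fp\le s$, then $\fp\not\supset\fa$. Hence $\tilde\FF_{\tilde\fp}$ is split exact, and so is $\FF_\fp$. Now Lemma \ref{acyc} applies.

Conversely, let $\FF$ be acyclic and let $\fp\supset\fa$. The module $(\tilde R/\tilde\fa)_{\tilde\fp}$ is non-zero and has grade at least $s+1$, so its projective dimension is at least $s+1$. Thus $H_{s+1}(\tilde\FF\otimes k(\tilde\fp))\ne0$, and therefore $H_{s+1}(\FF\otimes k(\fp))\ne0$. It follows that $\depth R_\fp\ge\pd(R/\fa)_\fp\ge s+1$. Hence $\grade\fa\ge s+1$.

Suppose in addition that $\ell>s+1$. Then
$$
\FF_\ell=D_{m-1}(P)\otimes\wedge^fF\otimes S_{t+m-1}(G)^*
$$
and $d_\ell=\partial$. The cokernel of $d_\ell^*$ is $S_{m-1}(P^*)\otimes S_{t+m-1}(\coker\ffi)$, whose support is $V(I(\ffi))$. This cokernel is $\Ext^\ell_R(R/\fa,R)$. So $\depth R_\fp\ge\pd(R/\fa)_\fp=\ell$ for all $\fp\supset I(\ffi)$.

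(b) Acyclicity follows from \eqref{suff}, and the last assertion holds by construction. Let $m=\lceil s/2\rceil$. By Lemma \ref{local}, $\fa$ and $I(\psi)$ agree outside $V(I(\ffi))$, so $J=\fa:I(\ffi)^\infty$. Since $\pd R/\fa\le r<\grade I(\ffi)$, no associated prime of $R/\fa$ contains $I(\ffi)$. Hence $\fa=J$.
\end{proof}

\begin{remark}
(i) Suppose that $R$ is graded and that $\ffi$ and $\omega:P\to\wedge^{g+1}F\otimes\wedge^gG^*$ have degree zero. For a homogeneous regular multiple section, $\omega$ can be chosen in this way. Use homogeneous bases and put $\deg z_l=-\deg p_l$. Then $\partial$, $\psi$ and all $\Theta_k$ have degree zero, while $\deg\Phi=\deg\Psi$. So $\FF$ is a graded complex if $\FF_0$ is read as $\wedge^fF\otimes\wedge^gG^*\otimes\wedge^tP^*$. Here the factor $\yy^{-1}$ contributes a twist by $\wedge^gG^*$ to $A$. For $m=\lceil s/2\rceil$, tensoring with $\wedge^fF^*\otimes\wedge^gG$ gives exactly the graded free modules of \cite{MNP}, Theorem 5.8.

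(ii) For $g=1$, resolutions as in part (b) are due to Kustin, Polini and Ulrich (\cite{KPU}, Theorem 2.5). The use of a truncation parameter and of a mapping cone to treat $I(\psi)$ and $J$ together appears there, and our $\Phi$ generalizes their formula for the additional generators.

(iii) For $m=\lceil s/2\rceil$ the expected grade $r+1$ of $I(\ffi)$ is never required for acyclicity. For example, take $\omega$ generic and $\ffi$ generic except for one zero column. Then $\grade I(\ffi)=r\ge\ell$, and $\FF$ is acyclic by Lemma \ref{generic} and part (a).
\end{remark}

\section{The minimal resolutions}

In this section $(R,\fm,\kk)$ is local, or else $R$ is non-negatively graded with $R_0=\kk$ a field, $\fm$ is the irrelevant ideal and the data are homogeneous. A bar denotes reduction modulo $\fm$. We assume $\bar\ffi=0$. For a regular multiple section this is no restriction, because splitting off an isomorphism from $\ffi$ changes none of $B$, $I(\ffi)$ and $I(\psi)$. In that case Proposition \ref{EN}(b) gives $\wedge^{g+1}\bar F\cong B\otimes\kk$, and $\bar\omega$ is the map $P\otimes\kk\to B\otimes\kk$ induced by $\psi$. In particular, $\bar\omega=0$ if and only if $\psi(P)\subset\fm B$.

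\begin{theorem}\label{minimal}
Suppose that $\FF$ is acyclic and $\fa\ne R$, as is the case for a regular multiple section. Then for $i\ge1$
$$
\Tor^R_i(R/\fa,\kk)\cong\ker\bar\theta_i\oplus\coker\bar\theta_{i+1},
$$
compatibly with the grading of $\FF$ if there is one. Moreover:
\begin{itemize}
\item[(a)] $\FF$ is minimal if and only if $\bar\omega=0$.
\item[(b)] If $g\ge2$, then all components of $\bar\theta$ vanish except possibly the component
$$
\mu:D_m(\bar P)\otimes\wedge^{s-m}\bar F\to D_{m-1}(\bar P)\otimes\wedge^{s-m+g+1}\bar F,\qquad x\mapsto x\bar\omega,
$$
of $\bar\theta_{m+1}$. Thus the $i$-th Betti number of $R/\fa$ is $\rank\FF_i-\rank\mu$ for $i=m,m+1$, and it is $\rank\FF_i$ for all other $i$.
\item[(c)] Let $g=1$. Fix $i$ and put $W_a=D_a(\bar P)\otimes\wedge^{s+i-1-2a}\bar F$, suppressing powers of $y_1$. Then $\bar\theta_i$ is the matrix
\begin{equation}\label{g1}
\Big(c(a,a-b)\,\bar\omega^{(a-b)}\Big):\bigoplus_{a\ge\max\{m,i-1\}}W_a\longrightarrow\bigoplus_{b<\min\{m,i-1\}}W_b .
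\end{equation}
If $\kk$ has characteristic zero, then up to automorphisms of its source and target this is the direct sum of the maps $\bar\omega^{a-b}:W_a\to W_b$ with $a+b=m+i-2$ and $a\ge\max\{m,i-1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\bar\ffi=0$, we have $\bar\psi=0$ and hence $\bar\delta=0$. Also $\bar d_1=0$ because $\fa\subset\fm$. So the differential of $\FF\otimes\kk$ is $\bar\theta$, which gives the formula for $\Tor$.

(a) If $\bar\omega=0$, then all $\bar\Theta_k$ vanish. Conversely, suppose that $\bar\omega_{\sigma,l}\ne0$. As $s-m\le f-g-1$, there is a subset $\tau$ of size $s-m$ disjoint from $\sigma$. Then
$$
\mu(p_l^{(m)}\otimes e_\tau)=p_l^{(m-1)}\otimes e_\tau\,\bar\omega(p_l)\ne0 ,
$$
and $\mu$ is a component of $\bar\theta$ for every $g$.

(b) By Remark \ref{degrees}, $\bar\Theta_k=0$ for $k\ge2$. Furthermore $c(a,1)=0$ unless $a=m$, and $x\Theta_1=0$ if $x$ has positive degree in $y_1,\dots,y_g$.

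(c) Formula \eqref{g1} is \eqref{theta} with $\Theta_k=\omega^{(k)}y_1^{-k}$. In characteristic zero its entries are
$$
\frac{(-1)^{m-1-b}}{(a-m)!\,(m-1-b)!}\cdot\frac{\bar\omega^{a-b}}{a-b}.
$$
Rescaling the summands removes the first factor. Write $a=\max\{m,i-1\}+u$ and $b=\min\{m,i-1\}-1-v$. We let $u$ and $v$ run from $0$ to a common large bound, allowing zero summands. Then $a-b=h+u+v$ with $h=|m-i+1|+1$. The Cauchy matrix $\big(1/(h+u+v)\big)$ has non-zero leading principal minors. Hence
$$
\frac1{h+u+v}=\sum_{w\le\min\{u,v\}}\lambda_{vw}\,\gamma_w\,\rho_{wu}
$$
with rational numbers such that $\lambda_{ww}=\rho_{ww}=1$ and $\gamma_w\ne0$. Our matrix therefore factors as
$$
\big(\lambda_{vw}\bar\omega^{v-w}\big)\cdot\operatorname{diag}\big(\gamma_w\bar\omega^{h+2w}\big)\cdot\big(\rho_{wu}\bar\omega^{u-w}\big).
$$
Multiplication by $\bar\omega$ maps $W_a$ to $W_{a-1}$. So the outer factors are unitriangular automorphisms of the target and of the source.
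\end{proof}

\begin{remark}
(i) To obtain the minimal resolution with its maps, choose in each $\theta_i$ an invertible square submatrix of size $\rank\bar\theta_i$ and cancel it from $\FF$ by Gaussian elimination.

(ii) For $t=1$ and even $r$, the sufficiency of the condition in (a) was shown by Kustin; see \cite{K98} and \cite{MNP}, Remark 5.10(ii).
\end{remark}

By part (a), sections that are minimal generators of $B$ are the only source of cancellation, as was suspected in \cite{MNP}. However, the cancellation they cause takes place in the middle of the resolution, and the number of generators of $J$ need not notice it.

\begin{corollary}\label{hope}
Let $m=\lceil s/2\rceil$ and let $\psi$ be a regular multiple section.
\begin{itemize}
\item[(a)] The minimal number of generators of $J$ equals $\rank\FF_1$ if and only if $\bar\Theta_m=0$. This always holds if $g\ge2$ and $s\ge3$.
\item[(b)] If $s\le2$ and $J$ needs $\rank\FF_1$ generators, then $\FF$ is minimal.
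\item[(c)] For every field and all $s\ge3$, $g\ge1$, $t\ge1$, there is a homogeneous example over a standard graded polynomial ring in which $J$ needs $\rank\FF_1$ generators but $\FF$ is not minimal.
\end{itemize}
\end{corollary}

\begin{proof}
The number of generators is $\rank\FF_1-\rank\bar\theta_2$. By \eqref{C2}, $\bar\theta_2$ contracts $\bar\Theta_m$ with $D_m(\bar P)\otimes S_{m-1}(\bar G)$ and, if $s$ is even, multiplies the result by a vector of $\bar F$. Since $\bar\Theta_m$ has exterior degree less than $f$, we get $\bar\theta_2=0$ if and only if $\bar\Theta_m=0$. With Remark \ref{degrees} this proves (a). If $s\le2$, then $m=1$, and (b) follows from Theorem \ref{minimal}(a).

For (c), let $\sigma_0=\{1,\dots,g+1\}$ and put $\omega_{\sigma_0,1}=1$. Let $R$ be the polynomial ring over the given field in the entries of $\ffi$ and the remaining $\omega_{\sigma,l}$. Then $\grade I(\ffi)=r+1$. Adjoining an invertible variable and multiplying $\omega(p_1)$ by it does not change $\grade I(\psi)$, and it produces a localization of the generic situation. So $\grade I(\psi)\ge s+1$ by Lemma \ref{generic}.

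Since $f\ge g+2$, there is a point at which $\ffi$ is surjective, its first $g+1$ columns have rank less than $g$, and all variables $\omega_{\sigma,l}$ vanish. At this point $\psi_1=0$ and $B$ is locally free of rank $r$. The classical bound for the height of determinantal ideals now gives $\grade I(\psi)=s+1$.

Put $\deg y_j=0$, $\deg e_i=2$ for $i\le g+1$ and $\deg e_i=1$ otherwise. Put $\deg p_1=2g+2$ and $\deg p_l=2g+3$ for $l\ge2$. The data become homogeneous if $\ffi_j(e_i)$ has degree $\deg e_i$ and $\omega_{\sigma,l}$ has degree $\deg p_l-\deg e_\sigma$. All variables then have positive degree. Replace each variable of degree $d$ by the $d$-th power of a new variable of degree one. This extension is faithfully flat, so it preserves the grades.

Now $\bar\omega=z_1e_{\sigma_0}\ne0$, so $\FF$ is not minimal. But $m\ge2$ and only one $\bar\omega_\sigma$ is non-zero, so $\bar\Theta_m=0$.
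\end{proof}

Theorem \ref{minimal} and Corollary \ref{hope} prove Theorem \ref{introB}. The smallest counterexample can be checked by hand.

\begin{example}
On $\PP^4$ take $\ffi=(x_0^2,x_1^2,x_2,x_3,x_4)$ and the section
$$
\psi=\big(-x_1^2,\ x_0^2,\ x_3x_4(x_4-x_3),\ x_2x_4(x_2-x_4),\ x_2x_3(x_3-x_2)\big)
$$
of $B(4)$. Here $r=4$ and $g=t=1$. The three cubics have no common factor, and up to sign they are the maximal minors of
$$
\begin{pmatrix}x_2&x_3&x_4\\x_2^2&x_3^2&x_4^2\end{pmatrix}.
$$
So $J=I(\psi)$ has codimension four, and its minimal resolution is the tensor product of a Koszul complex and a Hilbert-Burch complex. The Betti numbers of $R/J$ are $1,5,9,7,2$, while the resolution of \cite{MNP} has ranks $1,5,12,10,2$. This agrees with Theorem \ref{minimal}, because $\bar\omega=z_1e_1e_2$ and multiplication by $e_1e_2$ from $\bar F$ to $\wedge^3\bar F$ has rank three.
\end{example}

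\section{Some applications}

In this section $\psi$ is a regular multiple section and $m=\lceil s/2\rceil$.

\bigskip
\noindent{\it The Cohen-Macaulay type}
\medskip

We keep the conventions of the previous section. If $J$ is perfect, its {\it type} is the last Betti number of $R/J$. For a Gorenstein ring $R$ this is the Cohen-Macaulay type of $R/J$. In the setting of \cite{MNP}, part (a) below is contained in their Theorem 4.7.

\begin{proposition}\label{type}
\begin{itemize}
\item[(a)] $J$ is perfect if and only if either $t=1$, or $t=2$ and $r$ is even. If $t=1$ and $r$ is odd, its type is one.
\item[(b)] Let $r$ be even and $t\le2$. Let $\fq\subset\kk[z]$ be the ideal generated by the coefficients of $\bar\Theta_{r/2}$, which are forms of degree $r/2$ in $z_1,\dots,z_t$. Then the type of $J$ is
$$
\binom{\frac r2+g-1}{g-1}\binom{\frac r2-1}{t-1}+\dim_\kk\big[\kk[z]/\fq\big]_{s}.
$$
\end{itemize}
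\end{proposition}

\begin{proof}
If $\ell>s+1$, then $C_{\ell+1}=0$ and $A_\ell\ne0$, so $\pd R/J=\ell$ by Theorem \ref{minimal}. Thus $J$ is perfect exactly when $t+2m-1\le s+1$, which is the condition in (a). The type is then $\rank A_{s+1}+\dim\ker\bar\theta_{s+1}$, where $C_{s+1}=D_s(P)$. If $t=1$ and $r$ is odd, then $A_{s+1}=0$ and $C_{s+1}$ has rank one. This proves (a).

In case (b) we have $m=\frac r2+1-t$ and $A_{s+1}\cong D_{m-1}(P)\otimes S_{r/2}(G)^*$, whose rank is the first summand. Further, $c(s,k)=0$ for $k<r/2$ and $c(s,r/2)=1$, while $\Theta_k=0$ for $k>r/2$ by exterior degree. So $\theta_{s+1}(x)=x\Theta_{r/2}$. Hence $\ker\bar\theta_{s+1}$ is the annihilator of $\fq$ in $D_s(\bar P)$, which is dual to $[\kk[z]/\fq]_s$.
\end{proof}

The upper bounds of \cite{MNP} are the values of this formula for $\fq=0$. They are therefore attained whenever $g\ge2$ and $r\ge4$, and whenever $\psi(P)\subset\fm B$. If $g=1$, then $\fq$ is generated by the Pfaffians of size $r$ of the alternating matrix $\bar\omega$. The first summand in (b) is positive, and it equals one only if $g=1$ and either $t=1$ or $r=4$. This gives the following list.

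\begin{corollary}
$J$ is perfect of type one in exactly these cases:
\begin{itemize}
\item[(i)] $t=1$ and $r$ is odd;
\item[(ii)] $t=g=1$, $r$ is even and the alternating matrix $\bar\omega(p_1)$ has rank $r$;
\item[(iii)] $t=2$, $g=1$, $r=4$ and the five Pfaffians of size four of $\bar\omega$ span $\kk[z_1,z_2]_2$.
\end{itemize}
\end{corollary}

\medskip
\noindent{\it Maximal Cohen-Macaulay modules on the degeneracy locus}
\medskip

For $t\ge3$ the ideal $J$ is never perfect. Perfection and self-duality reappear, however, if $R/J$ is replaced by a suitable module. Here $R$ is again any Noetherian ring.

\begin{theorem}\label{mcm}
For each integer $q$ with $|2q-s|\le1$ there is a perfect $R$-module $N_q$ of grade $s+1$, resolved by the mapping cone of an explicit map $T_{s-q}\to T_q^*$, with the following properties.
\begin{itemize}
\item[(a)] $JN_q=0$ and the support of $N_q$ is $V(J)$.
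\item[(b)] $\Ext_R^{s+1}(N_q,R)\cong N_{s-q}$. In particular, $N_{s/2}$ is self-dual if $s$ is even.
\item[(c)] At each prime not containing $I(\ffi)$, the module $N_q$ is isomorphic to $S_q(\coker\psi^*)$, or to $R/J$ if $q=0$. If the $(t-1)$-minors of $\psi$ generate an ideal of grade greater than $s+1$, then $N_q$ has rank one over $R/J$.
\end{itemize}
\end{theorem}

\begin{proof}
Give $D_a(P)\otimes\wedge^bF\otimes S_j(G)$ the homological degree $2a+b$. Then $(D(P)\otimes K,\delta)$ is a graded-commutative differential graded algebra. We have $T_vT_w\subset T_{v+w}$, and $T_w$ occupies the degrees $0,\dots,2w$.

Let $\Theta'_k$ be obtained from $\Theta_k$ by setting $z_2=\dots=z_t=0$, and form the finite sum
$$
\Xi=z_1^{-1}\Psi'\sum_{k\ge1}\Theta'_k\in L[z].
$$
By Proposition \ref{key}, $\partial(\Psi'\Theta'_k)=z_1\psi_1\Psi'\Theta'_{k-1}=\psi\Psi'\Theta'_{k-1}$. Thus $\partial\Xi=\psi\Xi$, and so $\partial(x\Xi)=(\delta x)\Xi$ for $x\in T_s$. It follows that
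$$
\chi:T_s\to R,\qquad\chi(x)=\res(x\Xi),
$$
satisfies $\chi\delta=0$. The $k$-th term of $\Xi$ contributes only on the summand with $a=j=k-1$, which has homological degree $s$. So $\chi$ is a chain map to the complex $R[s]$ consisting of $R$ in degree $s$.

The pairing $(x,x')\mapsto\chi(xx')$ now gives a chain map
$$
T_{s-q}\to\Hom_R(T_q,R[s]).
$$
Let $\GG^q$ be its mapping cone, with all degrees raised by $2q-s$. In $\GG^q$ the terms of $T_q^*$ occupy the degrees $0,\dots,2q$, and those of $T_{s-q}$ occupy the degrees $2q-s+1,\dots,s+1$. Since $|2q-s|\le1$, the complex lies in degrees $0,\dots,s+1$. By graded commutativity, the chain maps for $q$ and $s-q$ are transposes of each other. So the dual of $\GG^q$ is isomorphic to $\GG^{s-q}$ up to shift. Put $N_q=H_0(\GG^q)$.

Localize at a prime that does not contain $I(\ffi)$. Filtering by $a$ and using Lemma \ref{split}, we see that each inclusion $E_w\subset T_w$ is a quasi-isomorphism. So is its dual, as both are bounded free complexes. Hence $\GG^q$ has the same homology as the correspondingly shifted cone of the composite
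$$
E_{s-q}\to T_{s-q}\to T_q^*\to E_q^* .
$$
On $E_s$ we have $j=0$, so $\chi$ vanishes there except on $\wedge^sB$, where
$$
\chi(u)=\res(u\Psi'\omega(p_1)\yy^{-1}).
$$
Since $\iota(u\Psi'\omega(p_1))=\pm u\Psi$, this cone is $\cD_q(\psi^*)$. It is acyclic by Proposition \ref{EN}(a), and its zeroth homology is as stated in (c).

We return to $R$. Because $s+1<\grade I(\ffi)$, Lemma \ref{acyc} shows that $\GG^q$ is acyclic, and no associated prime of $N_q$ contains $I(\ffi)$. The submodule $JN_q$ vanishes outside $V(I(\ffi))$, so it is zero. The supports of $N_q$ and of $R/J$ are both the closure of $V(I(\psi))\setminus V(I(\ffi))$. This proves (a) and shows that $N_q$ is perfect of grade $s+1$. Dualizing $\GG^q$ gives (b).

Finally, an associated prime $\fp$ of $R/J$ has grade $s+1$. Under the last hypothesis in (c) it contains neither $I(\ffi)$ nor all $(t-1)$-minors of $\psi$. Then $(\coker\psi^*)_\fp\cong(R/J)_\fp$, and therefore $(N_q)_\fp\cong(R/J)_\fp$.
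\end{proof}

In the graded setting of \cite{MNP}, $N_q$ is thus a maximal Cohen-Macaulay module over the homogeneous coordinate ring of $X$, for every number of sections. If $X$ has odd codimension, then $N_{s/2}$ is isomorphic to a twist of its canonical module.

\begin{thebibliography}{99}

\bibitem{BV} W.\ Bruns, U.\ Vetter, {\em Determinantal rings}, Lecture Notes in Math.\ {\bf 1327}, Springer-Verlag, 1988.

\bibitem{BV2} W.\ Bruns, U.\ Vetter, {\em The Koszul complex in projective dimension one}, arXiv:math/0007069.

\bibitem{E} D.\ Eisenbud, {\em Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math.\ {\bf 150}, Springer-Verlag, 1995.

\bibitem{HU} C.\ Huneke, B.\ Ulrich, {\em Divisor class groups and deformations}, Amer.\ J.\ Math.\ {\bf 107} (1985), 1265--1303.

\bibitem{IV} B.\ Ichim, U.\ Vetter, {\em Koszul bicomplexes and generalized Koszul complexes in projective dimension one}, arXiv:math/0510598.

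\bibitem{K86} A.\ R.\ Kustin, {\em The minimal free resolutions of the Huneke-Ulrich deviation two Gorenstein ideals}, J.\ Algebra {\bf 100} (1986), 265--304.

\bibitem{K98} A.\ R.\ Kustin, {\em The minimal free resolution of the Migliore-Peterson rings in the case that the reflexive sheaf has even rank}, J.\ Algebra {\bf 207} (1998), 572--615.

\bibitem{KPU} A.\ R.\ Kustin, C.\ Polini, B.\ Ulrich, {\em A matrix of linear forms which is annihilated by a vector of indeterminates}, J.\ Algebra {\bf 469} (2017), 120--187; arXiv:1505.05206.

\bibitem{MNP} J.\ C.\ Migliore, U.\ Nagel, C.\ Peterson, {\em Buchsbaum-Rim sheaves and their multiple sections}, J.\ Algebra {\bf 219} (1999), 378--420. Statement numbers refer to arXiv:alg-geom/9708022.

\bibitem{MP} J.\ C.\ Migliore, C.\ Peterson, {\em A construction of codimension three arithmetically Gorenstein subschemes of projective space}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 349} (1997), 3803--3821.

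\bibitem{PS} C.\ Peskine, L.\ Szpiro, {\em Dimension projective finie et cohomologie locale}, Publ.\ Math.\ IH\'ES {\bf 42} (1973), 47--119.

\end{thebibliography}
\end{document}
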